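\documentclass[11pt,onecolumn,letterpaper]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite,url}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\Prob}{\mathbb P}
\newcommand{\mi}{\mathbb I}
\newcommand{\ent}{\mathbb H}
\newcommand{\expec}{\mathbb E}
\newcommand{\kld}{\mathbb D}
\newcommand{\calD}{\mathcal D}
\newcommand{\calP}{\mathcal P}
\newcommand{\calS}{\mathcal S}
\newcommand{\calU}{\mathcal U}
\newcommand{\calX}{\mathcal X}

\begin{document}

\title{Keyless Covert Communication via Tree Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
ZivariFard, Bloch, and Nosratinia characterized the covert capacity of a
state-dependent channel whose state is known to the receiver and is known
non-causally, causally, or strictly causally to the transmitter. We give
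one short proof for all three cases. The codebook is a random tree that
the encoder descends according to the observed states, and a single
conditional expectation yields both covertness and reliability. The proof
uses no block-Markov chaining, key extraction, initial key, or typical
sequences. It shows that the causal and non-causal capacities coincide,
and that the error probability and the warden's divergence can decay
exponentially. We also correct the cardinality bound in the original causal
formula, which an example shows to be too small. The same code recovers
the original lower bounds for a state known only to the transmitter, with
deterministic encoders.
\end{abstract}

\section{Introduction}
A transmission is covert if a warden cannot distinguish its observations
from those produced by an idle transmitter. Over most memoryless channels,
$n$ uses carry only $O(\sqrt n)$ covert bits \cite{Bash,WWZ,Bloch}. Lee
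{\em et al.}~\cite{Lee} showed that Channel State Information (CSI) at the
transmitter can make the rate positive, and found the capacity when a long
secret key is available. ZivariFard {\em et al.}~\cite{ZBN} asked what is
possible without such a key. Their main result
\cite[Theorems~1--3]{ZBN} is the covert capacity with CSI at both
legitimate terminals.

The proof in \cite{ZBN} depends on when the transmitter learns the state.
With non-causal CSI, it draws an independent codebook for every state
sequence. A causal encoder cannot use such a codebook. The causal and
strictly causal cases therefore use block-Markov coding, in the manner of
Chia and El~Gamal~\cite{Chia}: a key is hashed from the states of one block
and spent in the next. One must show that each key is nearly uniform and
secret, and control the dependence between blocks. The first block is
given a pre-shared key. ZivariFard and Wang~\cite{ZW} kept this
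architecture for action-dependent states. ZivariFard
{\em et al.}~\cite{ZCW} gave one-shot bounds for quantum channels, whose
classical specialization has non-causal CSI and a stochastic encoder. We
know of no earlier proof of the causal or strictly causal result that
avoids chaining.

This paper replaces the three schemes with one. We draw an independent
symbol for every message and every \emph{prefix} of the state sequence.
Two state sequences then use the same symbols until they first differ, and
independent symbols afterwards. Compared with an ordinary resolvability
bound, the only cost is a sum over the $n+1$ possible lengths of the common
prefix. No key is ever formed, so there is no key to analyze and none to
supply at the start. For the converse we keep the inequalities of
\cite{ZBN}, read two of them off the entropy of the warden's output, and
take a convergent subsequence. This replaces the relaxed rate regions and
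the continuity lemmas used there.

The ingredients have earlier sources. Indexing the codebook by the state
comes from \cite[Appendix~A]{ZBN}, and coding over strategies from
Shannon~\cite{Shannon}. The use of Jensen's inequality and a fractional
moment for resolvability follows Hayashi~\cite{Hayashi}; see also Hou and
Kramer~\cite{Hou}, and Cuff~\cite{Cuff} for non-uniform sources. Sorting
the paths of a random tree code by their first departure from the true
path is classical \cite{Gallager}. Trees driven by a source appear in
\cite{Palaiyanur}, and sums over their paths in \cite{Merhav}.
Conditioning on the true path is the spine decomposition of branching
processes \cite{LPP}. Sending one long message without decoding the state
descriptions is an idea from noisy network coding \cite{NNC,LSY}. Our
contribution is to show that such a tree makes key generation unnecessary
for covertness.

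Section~\ref{sec:both} states the capacity theorem.
Appendices~\ref{app:tree} and~\ref{app:main} contain its complete proof,
which invokes no other coding theorem. Section~\ref{sec:examples} gives two
examples concerning the statement. Section~\ref{sec:tx} is a further
application, on which the capacity theorem does not depend.

\section{Preliminaries}
All alphabets are finite, and logarithms are natural unless a base is
shown. We write $x^k=(x_1,\dots,x_k)$, with $x^0$ the empty string. The
channel $W_{Y,Z|X,S}$ is memoryless, with input $X$, legitimate output $Y$,
and warden output $Z$. The states are independent and identically
distributed (i.i.d.) according to $Q_S$; we discard states of probability
zero. An idle transmitter sends the innocent symbol $x_0$, which induces
\begin{align}
Q_0(z)\triangleq\sum_s Q_S(s)W_{Z|X,S}(z|x_0,s).
\end{align}
As in \cite{ZBN}, we take $\mu\triangleq\min_z Q_0(z)$ to be positive.

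The message $M$ is uniform on $\{1,\dots,N\}$ and independent of $S^n$.
The input $X_i$ is a deterministic function of $(M,S^n)$, $(M,S^i)$, or
$(M,S^{i-1})$ for non-causal (NC), causal (C), or strictly causal (SC) CSI,
respectively. The decoder forms $\hat M$ from $(Y^n,S^n)$ if both terminals
have CSI (TR), and from $Y^n$ if only the transmitter does (T). The code is
public and there is no shared key. A rate $R$ is achievable if some
sequence of codes, with $N=N_n$ messages, satisfies
\begin{align}
\tfrac1n\log N\to R,\qquad
P_e^{(n)}\triangleq\Prob(\hat M\ne M)\to0,\qquad
\delta_n\triangleq\kld(P_{Z^n}\|Q_0^{\otimes n})\to0.
\end{align}
The supremum of these rates is the covert capacity, written
$C_{\text{NC-TR}}$, $C_{\text{C-T}}$, and so on. Always sending $x_0$
achieves rate zero.

All of our achievability results come from the next lemma. The variable $A$
selects a branch of the tree. For the capacity theorem it is simply the
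state $S$.

\begin{lemma}[Tree Coding]\label{lem:tree}
Let $U$ be independent of $S$, let $X=x(U,S)$ and $A=\varphi(U,S)$, and let
$(Y,Z)$ be the resulting channel outputs. Suppose that $P_Z=Q_0$, and put
\begin{align}
G(O)\triangleq\mi(U,A;O)-\ent(A|U),\qquad O\in\{Y,Z\}.
\end{align}
If $\frac1n\log N\to R$ and
\begin{align}
\max\{0,G(Z)\}<R<G(Y),\label{eq:window}
\end{align}
then there are codes with $N$ messages, decoded from $Y^n$, for which
$P_e^{(n)}$ and $\delta_n$ decay exponentially. Their encoders send
$X_i=x(U_i,S_i)$, where $U_i$ is a function of $(M,S^{i-1})$.
\end{lemma}
Appendix~\ref{app:tree} proves the lemma.

\section{Channel State Information at Both Legitimate Terminals}
\label{sec:both}

\begin{theorem}\label{thm:main}
Under the joint law $Q_SP_{X|S}W_{Y,Z|X,S}$, let
\begin{align}
\calD\triangleq\left\{P_{X|S}:\;
\begin{aligned}
&P_Z=Q_0\\
&\ent(S|Z)>\mi(X;Z|S)-\mi(X;Y|S)
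\end{aligned}\right\},\label{eq:D}
\end{align}
and let $\calD_{\rm SC}$ consist of the members of $\calD$ under which $X$
is independent of $S$. Then
\begin{subequations}\label{eq:capacity}
\begin{align}
C_{\text{\rm NC-TR}}=C_{\text{\rm C-TR}}&=\sup_{\calD}\mi(X;Y|S),\\
C_{\text{\rm SC-TR}}&=\sup_{\calD_{\rm SC}}\mi(X;Y|S),
\end{align}
\end{subequations}
each formula holding whenever its optimization set is nonempty.
\end{theorem}
Achievability is Lemma~\ref{lem:tree} with $A=S$. The details and the
converse are in Appendix~\ref{app:main}.

\begin{remark}[Interpretation]
During the first $k$ channel uses, the message and the states supply about
$nR+k\ent(S)$ nats of randomness, and imitating $Q_0$ consumes about
$k\mi(X,S;Z)$. Both amounts are affine in $k$, so it is enough to compare
them at $k=0$ and $k=n$. These comparisons are the two lower bounds on $R$
in \eqref{eq:window}. The whole message is available from the first symbol,
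which is why no initial key is needed.
\end{remark}

In \cite{ZBN}, the causal capacity is written with an auxiliary variable.
That form follows at once.

\begin{corollary}\label{cor:aux}
If $\calD$ is nonempty, then $C_{\text{\rm C-TR}}=\sup\mi(U;Y|S)$, taken
over $U$ independent of $S$ and $X=x(U,S)$ such that $P_Z=Q_0$ and
$\ent(S|Z)>\mi(U;Z|S)-\mi(U;Y|S)$. It suffices to take
$|\calU|\leq|\calS|(|\calX|-1)+1$.
\end{corollary}
\begin{proof}
Since $\mi(U;O|S)=\mi(X;O|S)$ for $O\in\{Y,Z\}$, only the induced
$P_{X|S}$ matters. Every $P_{X|S}$ arises by the usual functional
representation \cite{EGK}. Take $\xi$ uniform on $[0,1]$ and independent of
$S$, and let $X$ be the $\xi$-quantile of $P_{X|S}(\cdot|S)$. The quantile
functions have at most $|\calS|(|\calX|-1)$ jumps in total. Let $U$ name the
interval between jumps that contains $\xi$.
\end{proof}

\begin{remark}[Comparison with the Original Statements]
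Theorem~\ref{thm:main} and Corollary~\ref{cor:aux} are
\cite[Theorems~1--3]{ZBN}, with one clarification and one correction.
First, \cite{ZBN} writes a maximum, although the inequality in \eqref{eq:D}
is strict. Whenever that maximum exists, the set is nonempty and the
maximum is our supremum. Both sets contain the input $X=x_0$ unless that
input makes $S$ a function of $Z$. Second, \cite[Theorem~2]{ZBN} imposes
$|\calU|\leq|\calX|+1$. Its achievability claim follows from
Corollary~\ref{cor:aux}, but its converse is false under that restriction,
as Proposition~\ref{prop:card} shows.
\end{remark}

\section{Examples}\label{sec:examples}
\subsection{Clipping Channel}
Let $\calX=\{1,2,3,4\}$ with $x_0=1$, let $S$ be uniform on $\{3,4\}$, let
$Y=\min\{X,S\}$, and let $Z$ be constant.

\begin{proposition}\label{prop:card}
This channel has $C_{\text{\rm C-TR}}=\frac12\log12$. The supremum in
Corollary~\ref{cor:aux} is strictly smaller when restricted to
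$|\calU|\leq|\calX|+1=5$.
\end{proposition}
\begin{proof}
Every $P_{X|S}$ lies in $\calD$. We have
$\mi(X;Y|S)=\ent(Y|S)\leq\frac12(\log3+\log4)$, with equality exactly when
$Y$ is uniform on $\{1,\dots,s\}$ given $S=s$. This gives the capacity.
Suppose that $X=x(U,S)$ attains it. Uniformity for $S=4$ forces each value
of $U$ to have probability at most $1/4$. Uniformity for $S=3$ then
requires at least two values of $U$ for each of the three outputs, so
$|\calU|\geq6$. The pairs $(P_U,x)$ with $|\calU|\leq5$ form a compact set,
so their supremum is attained and is below $\frac12\log12$.
\end{proof}

\subsection{Channel with No Admissible Distribution}
Let $S$ be constant, $\calX=\{0,1,x_0\}$, and $Y=Z\in\{0,1\}$. The inputs
$0$ and $1$ pass unchanged, and $x_0$ produces a fair bit. Both sides of the
inequality in \eqref{eq:D} are zero, so $\calD$ is empty and the maximum in
\cite{ZBN} is undefined. Uncoded message bits are error-free and perfectly
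covert, so the capacity is $\log2$. Thus \eqref{eq:capacity} cannot be
extended to empty sets by assigning them the value zero.

\section{Channel State Information at the Transmitter Alone}\label{sec:tx}
When the receiver lacks CSI, we let the tree branch on a description of the
state.

\begin{theorem}\label{thm:tx}
Let $(S,V)\sim Q_SP_{V|S}$ and $X=x(V,S)$ satisfy $P_Z=Q_0$ and
$\mi(V;Y)>\mi(V;Z)$. Put $R^*\triangleq\mi(V;Y)-\mi(V;S)$.
\begin{enumerate}
\item We have $C_{\text{\rm NC-T}}\geq R^*$.
\item If $V=(V_1,V_2)$, where $V_1$ is independent of $(V_2,S)$ and
$X=x(V_1,S)$, then $C_{\text{\rm C-T}}\geq R^*$.
\item If in addition $X=V_1$, then $C_{\text{\rm SC-T}}\geq R^*$.
\end{enumerate}
\end{theorem}
Appendix~\ref{app:tx} derives this from Lemma~\ref{lem:tree} and the strong
functional representation lemma of Li and El~Gamal~\cite{SFRL}, who used
the latter in a similar way to prove the Gel'fand--Pinsker theorem.

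\begin{remark}[Comparison with the Original Lower Bounds]
Let $(V_1,V_2)$ be the pair called $(U,V)$ in
\cite[Theorems~4 and~7]{ZBN} and $(X,V)$ in \cite[Theorem~10]{ZBN}. By the
chain rule, the constraints there include
$\mi(V_1,V_2;Y)>\mi(V_1,V_2;Z)$, and the rates there are at most $R^*$.
Theorem~\ref{thm:tx} therefore implies these bounds. It does so without
their extra condition $\mi(V_2;Y|V_1)>\mi(V_2;Z)$, their initial keys, or
their randomized encoders. A constant $V_2$ gives
\cite[Theorems~5, 8, and~11]{ZBN}. Merging auxiliary variables in the
non-causal case is also noted in \cite{ZW}. We do not revisit the upper
bounds \cite[Theorems~6, 9, and~12]{ZBN}.
\end{remark}

\section{Conclusion}
The randomness of the state can hide a transmission without first being
turned into a key. A tree code uses each state as it arrives, and the
message supplies the randomness needed at the beginning. This gives the
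covert capacity with CSI at both terminals by one argument for all three
kinds of encoder. With CSI at the transmitter alone, we obtain only lower
bounds.

\appendices

\section{Proof of Lemma~\ref{lem:tree}}\label{app:tree}
Discard the values of $U$ and $Y$ that have probability zero.

\emph{Codebook Generation:}
Each message $m$ has a tree of depth $n$, whose nodes are the pairs
$(m,a^k)$ with $0\leq k\leq n$. Give each node with $k<n$ an independent
label $U(m,a^k)\sim P_U$.

\emph{Encoding:}
The encoder starts at the root of tree $M$. At time $i$ it reads a label,
sends a symbol, and chooses a branch:
\begin{align}
U_i=U(M,A^{i-1}),\qquad X_i=x(U_i,S_i),\qquad A_i=\varphi(U_i,S_i).
\end{align}
For a fixed codebook, $U_i$ is a function of $(M,S^{i-1})$.

\emph{Likelihood Ratios:}
Expectations below include the random codebook. Let
$F\triangleq(M,U^n,S^n,Y^n,Z^n)$, which determines the encoder's path. Each
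step reads a label that was not read before. Hence the tuples
$(U_i,A_i,Y_i,Z_i)$ are i.i.d.\ copies of $(U,A,Y,Z)$, and given $F$ the
unread labels are still i.i.d.\ with law $P_U$.

For $O\in\{Y,Z\}$, define the weight of a branch, of the first $k$ steps of
the encoder's path, and of a subtree:
\begin{subequations}
\begin{align}
t_O(u,a,o)&\triangleq\frac{P_{A,O|U}(a,o|u)}{P_O(o)},\qquad\quad
T_{O,k}\triangleq\prod_{i=1}^k t_O(U_i,A_i,O_i),\\
\Lambda_O(m,a^k)&\triangleq\sum_{a_{k+1},\dots,a_n}\;
\prod_{i=k+1}^n t_O\big(U(m,a^{i-1}),a_i,O_i\big).\label{eq:subtree}
\end{align}
\end{subequations}
Empty products equal one. For a fixed codebook, the weight of the whole
tree $m$ is the likelihood ratio
\begin{align}
\Lambda_O(m)\triangleq\Lambda_O(m,a^0)
=\frac{P_{O^n|M}(O^n|m)}{P_O^{\otimes n}(O^n)},\label{eq:lr}
\end{align}
as one sees by summing $P_{A^n,O^n|M}$ over $a^n$. If the node $(m,a^k)$ is
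off the encoder's path, each product in \eqref{eq:subtree} involves
distinct unread labels. Since $\sum_{u,a}P_U(u)t_O(u,a,o)=1$ for every $o$,
\begin{align}
\expec\big[\Lambda_O(m,a^k)\,\big|\,F\big]=1
\quad\text{for every node off the encoder's path.}\label{eq:one}
\end{align}

Finally, $\psi_O(\rho)\triangleq\log\expec[t_O(U,A,O)^\rho]$ is smooth on
$\mathbb R$, with $\psi_O(0)=0$ and
$\psi_O'(0)=\ent(O)-\ent(A,O|U)=G(O)$. By \eqref{eq:window}, we can fix a
small $\rho\in(0,1]$ such that
\begin{align}
\max\{0,\psi_Z(\rho)\}<\rho R<-\psi_Y(-\rho).\label{eq:rho}
\end{align}

\emph{Covert Analysis:}
Sort the paths of tree $M$ by the length $k$ of the prefix that they share
with $A^n$:
\begin{align}
\Lambda_Z(M)=T_{Z,n}+\sum_{k=0}^{n-1}T_{Z,k}
\sum_{a\ne A_{k+1}}t_Z(U_{k+1},a,Z_{k+1})\,\Lambda_Z\big(M,(A^k,a)\big).
\end{align}
Now $\sum_a t_Z(u,a,z)=P_{Z|U}(z|u)/Q_0(z)\leq1/\mu$, so \eqref{eq:one}
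gives
\begin{align}
\expec[\Lambda_Z(M)\,|\,F]\leq\frac1\mu\sum_{k=0}^nT_{Z,k}.
\label{eq:spine}
\end{align}
By \eqref{eq:lr} and $P_Z=Q_0$, the divergence averaged over codebooks is
\begin{align}
\expec[\delta_n]
&=\expec\log\bigg(\frac1N\sum_m\Lambda_Z(m)\bigg)\nonumber\\
&\overset{(a)}{\leq}
\expec\log\bigg(1+\frac1{\mu N}\sum_{k=0}^nT_{Z,k}\bigg)\nonumber\\
&\overset{(b)}{\leq}
\frac1{\rho(\mu N)^\rho}\sum_{k=0}^n\expec\big[T_{Z,k}^\rho\big]
\overset{(c)}{\leq}
\frac{n+1}{\rho(\mu N)^\rho}\,e^{n\max\{0,\psi_Z(\rho)\}},
\label{eq:covert}
\end{align}
where
\begin{itemize}
\item[$(a)$] is Jensen's inequality given $F$, with \eqref{eq:one} for
$m\ne M$ and \eqref{eq:spine} for $m=M$;
\item[$(b)$] uses the subadditivity of $w\mapsto w^\rho$ and its
consequence $\rho\log(1+w)\leq\log(1+w^\rho)\leq w^\rho$;
\item[$(c)$] uses $\expec[T_{Z,k}^\rho]=e^{k\psi_Z(\rho)}$, since the $k$
factors are i.i.d.
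\end{itemize}

\emph{Decoding and Error Probability Analysis:}
The receiver chooses a message that maximizes $\Lambda_Y(m)$. The encoder's
path alone contributes $T_{Y,n}$ to $\Lambda_Y(M)$, so an error requires
$\sum_{m\ne M}\Lambda_Y(m)\geq T_{Y,n}$. By \eqref{eq:one} and Markov's
inequality given $F$,
\begin{align}
\expec\big[P_e^{(n)}\big]
\leq\expec\min\Big\{1,\frac N{T_{Y,n}}\Big\}
\leq N^\rho\,\expec\big[T_{Y,n}^{-\rho}\big]
=N^\rho e^{n\psi_Y(-\rho)}.\label{eq:error}
\end{align}

By \eqref{eq:rho}, the bounds \eqref{eq:covert} and \eqref{eq:error} decay
exponentially. For each $n$, choose a codebook for which
$\delta_n+P_e^{(n)}$ is at most its mean.\hfill$\square$

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}
Let $\calP$ be the set of all conditional laws $P=P_{X|S}$. In the strictly
causal case, keep only those that do not depend on $s$, and read
$\calD_{\rm SC}$ for $\calD$. In either case $\calP$ is compact and convex.
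Define
\begin{align}
R_+(P)\triangleq\mi(X;Y|S),\qquad
R_-(P)\triangleq-\expec\log Q_0(Z)-\ent(Z|X,S)-\ent(S).
\end{align}
The function $R_+$ is continuous and concave, and $R_-$ is affine. If
$P_Z=Q_0$, then
\begin{align}
R_-(P)=\mi(X,S;Z)-\ent(S)=\mi(X;Z|S)-\ent(S|Z).
\end{align}
Hence $\calD=\{P\in\calP:P_Z=Q_0,\ R_-(P)<R_+(P)\}$.

\subsection{Achievability Proof}
Fix $P\in\calD$. Let $U=(U(s))_{s\in\calS}$ have independent coordinates
$U(s)\sim P(\cdot|s)$, and let $X=U(S)$. In the strictly causal case take
$U=X$ instead. Apply Lemma~\ref{lem:tree} with $A=S$ to the channel whose
legitimate output is $(Y,S)$. Here
\begin{align}
G\big((Y,S)\big)=\mi(U;Y|S)=R_+(P),\qquad
G(Z)=\mi(U,S;Z)-\ent(S)=R_-(P).
\end{align}
Every $R$ with $\max\{0,R_-(P)\}<R<R_+(P)$ is therefore achievable. The
encoder is causal, hence also admissible with non-causal CSI, and it is
strictly causal when $U=X$. The interval is nonempty unless $R_+(P)=0$, so
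the capacity is at least $R_+(P)$.

\subsection{Converse Proof}
Take a sequence of codes that achieves $R$, and set
$P_n\triangleq\frac1n\sum_{i=1}^nP_{X_i|S_i}$. A strictly causal encoder
makes $X_i$ independent of $S_i$, so $P_n\in\calP$ in every case. Fano's
inequality, memorylessness, and the concavity of $R_+$ give
\begin{align}
\big(1-P_e^{(n)}\big)\log N-\log2\leq\mi(M;Y^n|S^n)
\leq\sum_{i=1}^n\mi(X_i;Y_i|S_i)\leq nR_+(P_n).\label{eq:fano}
\end{align}
With single-letter quantities evaluated under $P_n$, we also have
\begin{subequations}
\begin{align}
\delta_n&=-n\,\expec\log Q_0(Z)-\ent(Z^n),\label{eq:delta}\\
\ent(Z^n)&\leq n\ent(Z),\label{eq:h1}\\
\ent(Z^n)&\leq\ent(M,S^n)+\ent(Z^n|M,S^n)
=\log N+n\ent(S)+n\ent(Z|X,S).\label{eq:h2}
\end{align}
\end{subequations}
Here \eqref{eq:h1} uses the subadditivity and concavity of entropy, and
\eqref{eq:h2} uses that $(M,S^n)$ determines $X^n$. Substituting each of
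them into \eqref{eq:delta} yields
\begin{align}
n\kld(P_Z\|Q_0)\leq\delta_n,\qquad nR_-(P_n)\leq\log N+\delta_n.
\label{eq:two}
\end{align}
Divide \eqref{eq:fano} and \eqref{eq:two} by $n$, and pass to a subsequence
along which $P_n\to P\in\calP$. The limit has $P_Z=Q_0$ and
$R_-(P)\leq R\leq R_+(P)$.

Now pick any $P'\in\calD$. The constraint $P_Z=Q_0$ is affine, and
$R_+-R_-$ is concave, nonnegative at $P$, and positive at $P'$. Thus
$(1-\lambda)P+\lambda P'\in\calD$ for $0<\lambda\leq1$. Letting
$\lambda\to0$ gives $R\leq R_+(P)\leq\sup_{\calD}R_+$.\hfill$\square$

\section{Proof of Theorem~\ref{thm:tx}}\label{app:tx}
The following published result is used only in this appendix.

\begin{lemma}[Strong Functional Representation
{\cite[Theorem~1 and eq.~(1)]{SFRL}}]\label{lem:sfrl}
Any pair $(B,B')$ with finite alphabets can be realized with $B'$ a
function of $(U,B)$, where $U$ has a finite alphabet, is independent of
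$B$, and satisfies, in bits,
\begin{align}
\ent(B'|U)\leq\mi(B;B')+\log_2\big(\mi(B;B')+1\big)+4.
\end{align}
\end{lemma}

We may assume $R^*>0$. The hypothesis then allows us to choose $R$,
arbitrarily close to $R^*$, with
\begin{align}
\max\{0,\mi(V;Z)-\mi(V;S)\}<R<R^*.\label{eq:Rtx}
\end{align}

\emph{Labels and Branches:}
Let $(S^r,V^r)$ consist of $r$ independent copies of $(S,V)$. We realize it
as $V^r=\varphi(U,S^r)$, with $U$ independent of $S^r$ and
\begin{align}
\Delta_r\triangleq\ent(V^r|U)-\mi(V^r;S^r)=O(\log r).
\end{align}
In case 1, this is Lemma~\ref{lem:sfrl} for $(S^r,V^r)$. In cases 2 and 3,
apply that lemma to $(S^r,(V_2)^r)$ to obtain $U'$. Then draw $(V_1)^r$
independently of $(U',S^r)$ and put $U=(U',(V_1)^r)$. The pair $(S^r,V^r)$
has the required law, and the bound holds because
$\ent(V^r|U)=\ent((V_2)^r|U')$ and $\mi(V^r;S^r)=\mi((V_2)^r;S^r)$.

\emph{Rate Analysis:}
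Regard $r$ channel uses as one use of a channel with state $S^r$. Take
$A=V^r$, and form $X^r$ from $(V^r,S^r)$ letter by letter. Then
$P_{Z^r}=Q_0^{\otimes r}$, and for $O\in\{Y,Z\}$ the chain rule gives
\begin{align}
G(O^r)=r\big[\mi(V;O)-\mi(V;S)\big]+\mi(U;O^r|V^r)-\Delta_r.
\end{align}
Since $U-(V^r,S^r)-O^r$ is a Markov chain,
\begin{align}
0\leq\mi(U;O^r|V^r)\leq\mi(U;S^r|V^r)
=\mi(U,V^r;S^r)-\mi(V^r;S^r)=\Delta_r.
\end{align}
The last step uses the independence of $U$ and $S^r$, and that they
determine $V^r$. Thus $G(O^r)/r\to\mi(V;O)-\mi(V;S)$. By \eqref{eq:Rtx}, we
can fix $r$ so that Lemma~\ref{lem:tree} applies with rate $rR$ per block.

\emph{Encoding:}
The label of each block depends only on the message and on the states of
earlier blocks. In cases 2 and 3 this label contains $(V_1)^r$, so the
encoder is causal and strictly causal, respectively. If $r$ does not divide
the blocklength, send $x_0$ in the remaining positions. This changes
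neither the error probability nor the divergence. Hence $R$ is
achievable.\hfill$\square$

\begin{thebibliography}{99}

\bibitem{Bash}
B.~A. Bash, D.~Goeckel, and D.~Towsley, ``Limits of reliable communication
with low probability of detection on AWGN channels,'' \emph{IEEE J. Sel.
Areas Commun.}, vol.~31, no.~9, pp. 1921--1930, 2013.

\bibitem{WWZ}
L.~Wang, G.~W. Wornell, and L.~Zheng, ``Fundamental limits of communication
with low probability of detection,'' \emph{IEEE Trans. Inf. Theory},
vol.~62, no.~6, pp. 3493--3503, 2016.

\bibitem{Bloch}
M.~R. Bloch, ``Covert communication over noisy channels: A resolvability
perspective,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~5,
pp. 2334--2354, 2016.

\bibitem{Lee}
S.-H. Lee, L.~Wang, A.~Khisti, and G.~W. Wornell, ``Covert communication
with channel-state information at the transmitter,'' \emph{IEEE Trans. Inf.
Forensics Security}, vol.~13, no.~9, pp. 2310--2319, 2018.

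\bibitem{ZBN}
H.~ZivariFard, M.~R. Bloch, and A.~Nosratinia, ``Keyless covert
communication via channel state information,'' arXiv:2003.03308, 2020; also
in \emph{IEEE Trans. Inf. Theory}, 2022. Statements and numbering are cited
from the arXiv version.

\bibitem{Chia}
Y.-K. Chia and A.~El~Gamal, ``Wiretap channel with causal state
information,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~5,
pp. 2838--2849, 2012.

\bibitem{ZW}
H.~ZivariFard and X.~Wang, ``Covert communication via action-dependent
states,'' arXiv:2501.13212, 2025.

\bibitem{ZCW}
H.~ZivariFard, R.~A. Chou, and X.~Wang, ``Covert communication and key
generation over quantum state-dependent channels,'' arXiv:2511.17504, 2025.

\bibitem{Shannon}
C.~E. Shannon, ``Channels with side information at the transmitter,''
\emph{IBM J. Res. Develop.}, vol.~2, no.~4, pp. 289--293, 1958.

\bibitem{Hayashi}
M.~Hayashi, ``General nonasymptotic and asymptotic formulas in channel
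resolvability and identification capacity and their application to the
wiretap channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~4,
pp. 1562--1575, 2006.

\bibitem{Hou}
J.~Hou and G.~Kramer, ``Informational divergence approximations to product
distributions,'' in \emph{Proc. 13th Can. Workshop Inf. Theory}, 2013,
pp. 76--81.

\bibitem{Cuff}
P.~Cuff, ``Distributed channel synthesis,'' \emph{IEEE Trans. Inf. Theory},
vol.~59, no.~11, pp. 7071--7096, 2013.

\bibitem{Gallager}
R.~G. Gallager, \emph{Information Theory and Reliable Communication}.
New York: Wiley, 1968.

\bibitem{Palaiyanur}
H.~Palaiyanur and A.~Sahai, ``Sequential decoding for lossless streaming
source coding with side information,'' arXiv:cs/0703120, 2007.

\bibitem{Merhav}
N.~Merhav, ``On the statistical physics of directed polymers in a random
medium and their relation to tree codes,'' arXiv:0812.2454, 2008.

\bibitem{LPP}
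R.~Lyons, R.~Pemantle, and Y.~Peres, ``Conceptual proofs of $L\log L$
criteria for mean behavior of branching processes,'' \emph{Ann. Probab.},
vol.~23, no.~3, pp. 1125--1138, 1995.

\bibitem{NNC}
S.~H. Lim, Y.-H. Kim, A.~El~Gamal, and S.-Y. Chung, ``Noisy network
coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~5, pp. 3132--3152,
2011.

\bibitem{LSY}
M.~Li, O.~Simeone, and A.~Yener, ``Multiple access channels with states
causally known at transmitters,'' arXiv:1011.6639, 2010.

\bibitem{EGK}
A.~El~Gamal and Y.-H. Kim, \emph{Network Information Theory}.
Cambridge University Press, 2011.

\bibitem{SFRL}
C.~T. Li and A.~El~Gamal, ``Strong functional representation lemma and
applications to coding theorems,'' \emph{IEEE Trans. Inf. Theory}, vol.~64,
no.~11, pp. 6967--6978, 2018; arXiv:1701.02827.

\end{thebibliography}

\end{document}
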